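\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\numberwithin{equation}{section}

\begin{document}

\title{Computing sectional-hyperbolic attractors in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gra\c{c}a, Rojas and Zhong proved that a computable geometric Lorenz flow has a computable attractor and a computable physical measure. Geometric Lorenz attractors are the basic examples of a much larger class, the sectional-hyperbolic attracting sets.

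We prove that, in every dimension, all transitive sets in this class are computable. If the vector field has a H\"older derivative, all physical measures are computable, with or without transitivity. We also show that two natural strengthenings fail. A non-transitive sectional-hyperbolic attracting set can be non-computable, and a transitive one can be NP-hard to draw, even for a $C^\infty$ polynomial-time flow in $\R^4$.
\end{abstract}

\section{Introduction}

The Lorenz equations \cite{Lor63}
\begin{equation}\label{lorenz}
x'=10(y-x),\qquad y'=28x-y-xz,\qquad z'=xy-\tfrac83z
\end{equation}
are the standard example of a flow that is studied through its attractor and its time averages, because individual solutions are too unstable to follow. The attractor was first understood for the geometric models of \cite{ABS77,GW79}, and later for \eqref{lorenz} itself by Tucker \cite{Tuc02}.

The structure common to these examples is \emph{sectional hyperbolicity} \cite{MPP04,MM08}: one invariant bundle is contracted, and areas are expanded in a complementary bundle. All robust attractors of three-dimensional flows that contain an equilibrium have this structure \cite{MPP04}. So do nontrivial hyperbolic attractors and the multidimensional Lorenz attractors of \cite{BPV97}.

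Gra\c{c}a, Rojas and Zhong \cite{GRZ18} showed that the attractor and the physical measure of a geometric Lorenz flow can be computed from a $C^2$ description of the flow. Their proof uses a given cross-section, an invariant foliation by straight lines, and the expanding interval map obtained by collapsing it. A general sectional-hyperbolic flow offers none of these. Our main result is as follows.

\medskip
\noindent\textbf{Main Theorem}. \emph{Let $\Lambda$ be a sectional-hyperbolic attracting set of a computable $C^1$ vector field $X$ on $\R^d$.}
\begin{itemize}
\item[(a)] \emph{If $\Lambda$ is transitive, then it is computable.}
\item[(b)] \emph{If $DX$ is H\"older continuous, then every physical measure supported in $\Lambda$ is computable, whether or not $\Lambda$ is transitive.}
\end{itemize}
\emph{Statement} (a) \emph{is sharp in the following two senses.}
\begin{itemize}
\item[(c)] \emph{For every finite $r$, some $C^r$-computable vector field on $\R^{17}$ has a non-computable sectional-hyperbolic attracting set.}
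\item[(d)] \emph{Some $C^\infty$ flow on $\R^4$ is computable in polynomial time and has a transitive sectional-hyperbolic attracting set that is NP-hard to draw.}
\end{itemize}

For transitive $\Lambda$, the algorithms in (a) and (b) are uniform. Their input is the vector field and a neighborhood of $\Lambda$ inside its basin. They need no cross-section and no hyperbolicity constant, and the algorithm in (a) does not even use $DX$. Both statements apply directly to \eqref{lorenz}, in its original coordinates. The flow in (d) is \eqref{lorenz} coupled to one linear equation. We do not know whether transitivity can be dropped from (a) in dimension three, or for $C^\infty$ vector fields.

Several ideas used below come from earlier work. Local invariant manifolds of hyperbolic equilibria were computed in \cite{GZB12}, and our certificates for points of $\Lambda$ are a form of the covering relations of \cite{ZG04}. Computing a measure by isolating it in an effectively compact set is the method of \cite{GHR11}. Unique equilibrium states are computed in \cite{BHLS25} under computability assumptions on the pressure. The set of measures that we use comes from an effective version of the entropy inequality of \cite{CCE15,CYZ20}. Example (c) inserts an equilibrium into a solenoid, as in \cite{BPV97}, and example (d) encodes witnesses by small bumps, as in the complexity theory of maximization \cite{Ko91}. Non-computable or intractable attractors are known in settings without hyperbolicity \cite{RS23,RY19}.

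\section{Preliminaries}

\subsection{Computable analysis}

We use the standard representations; see \cite{Wei00} and \cite[Section 2.1]{GRZ18}. A \emph{$C^j$-name} of a function lists rational polynomials that approximate it in the $C^j$ norm, on each ball and to each accuracy. The function is \emph{$C^j$-computable} if it has a computable $C^j$-name, and \emph{computable} if this holds with $j=0$.

A nonempty compact set is \emph{r.e.} if the rational open balls meeting it can be enumerated, or equivalently if it contains a computable dense sequence. It is \emph{co-r.e.} if its finite covers by rational open balls can be enumerated. It is \emph{computable} if it is both. A compactly supported probability measure $\mu$ is computable if $g\mapsto\int g\,d\mu$ is computable. All these notions can be taken relative to given names. The following facts hold uniformly in the data.

\begin{itemize}
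\item[(C-1)] Co-r.e.\ compact sets are stable under computable images, countable products and intersections, and removal of r.e.\ open sets. One can semi-decide whether a strict inequality between computable functions holds everywhere on such a set. If the set is a single point, that point is computable \cite{GHR11,Wei00}.
\item[(C-2)] Let $U$ be a finite union of closed rational cubes. The probability measures on $U$ form a co-r.e.\ compact metric space, in which $\mu(B)>0$ is semi-decidable for r.e.\ open $B$ \cite{GHR11}.
\item[(C-3)] The flow $\phi_t$ of a $C^1$ vector field is computable from a $C^0$-name of the field \cite{CG09}. By the variational equation, $D\phi_t$ is computable from a $C^1$-name.
\end{itemize}

A function is \emph{polynomial-time} if, on each bounded set, its values can be found within $2^{-n}$ in time polynomial in $n$ \cite{Ko91}. To \emph{draw} a compact set $K$ is to solve the following problem: given a dyadic point $z$ and $n$ in unary, answer yes if $\dist(z,K)\le2^{-n}$, and no if $\dist(z,K)\ge2^{1-n}$.

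\subsection{Sectional-hyperbolic attracting sets}

Our questions are local, so we assume that vector fields on $\R^d$ are complete. A compact invariant set $\Lambda$ is an \emph{attracting set} if $\Lambda=\bigcap_{t\ge0}\phi_t(V)$ for some forward invariant compact neighborhood $V$. Its \emph{basin} is the set of points whose orbits converge to $\Lambda$. We call $\Lambda$ \emph{transitive}, or an \emph{attractor}, if $\Lambda=\omega(x)$ for some $x\in\Lambda$.

An \emph{enclosure} of $\Lambda$ is a finite union $U$ of closed rational cubes that lies in the basin and satisfies $\Lambda\subset\inte U$. The sets $\phi_t(U)$ contain $\Lambda$ and converge to it. Hence $\Lambda=\bigcap_{n\geq0}\phi_n(U)$, and \emph{every attracting set is co-r.e.\ relative to $(X,U)$}. Also, a point whose backward orbit visits $U$ at arbitrarily remote times belongs to $\Lambda$.

A compact invariant set $\Lambda$ is \emph{sectional-hyperbolic} if its equilibria are hyperbolic and there are constants $C,\lambda>0$ and a continuous invariant splitting $\R^d=E^s_x\oplus E^{cu}_x$ over $\Lambda$, of constant dimensions $\dim E^s\ge1$ and $\dim E^{cu}\ge2$, such that
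\begin{gather*}
\|D\phi_t|E^s_x\|\le Ce^{-\lambda t},\qquad
\|D\phi_t|E^s_x\|\,\|(D\phi_t|E^{cu}_x)^{-1}\|\le Ce^{-\lambda t},\\
|\det(D\phi_t|P)|\ge C^{-1}e^{\lambda t}
\end{gather*}
for all $x\in\Lambda$, all $t\ge0$ and all $2$-planes $P\subset E^{cu}_x$. The second inequality is called \emph{domination}. The vector $X(x)$ always lies in $E^{cu}_x$. The geometric and classical Lorenz attractors are sectional-hyperbolic attractors \cite{AP10,Tuc02}.

For an invariant probability $\mu$, let $\mathcal B(\mu)$ be the set of $x$ such that $\frac1T\int_0^Tg(\phi_tx)\,dt\to\int g\,d\mu$ for all bounded continuous $g$. The measure is \emph{physical} if $\Leb\mathcal B(\mu)>0$. We write $h(\mu)$ for the entropy of $\phi_1$.

We need the following known properties of a sectional-hyperbolic attracting set $\Lambda$. In the last two, $DX$ is assumed H\"older continuous.

\begin{itemize}
\item[(S-1)] Each $x\in\Lambda$ has a local strong stable disc $W^s_x$ tangent to $E^s_x$. It depends continuously on $x$, and its points are forward asymptotic to $x$ \cite{AM17}.
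\item[(S-2)] Each periodic orbit $O\subset\Lambda$ is a hyperbolic saddle, and $W^u(O)\subset\Lambda$ is tangent to $E^{cu}$ along $O$. At least one such orbit exists and has a transverse homoclinic orbit \cite[Theorem 1.1]{ALM16}.
\item[(S-3)] $\Lambda$ supports finitely many ergodic physical measures, and their sets $\mathcal B(\mu)$ cover almost all of its basin \cite[Theorem A]{Ara21}. Thus it supports no other physical measure. If $\Lambda$ is transitive, there is exactly one \cite{CYZ20,LeY17}.
\item[(S-4)] Let $\mu$ be an ergodic measure on $\Lambda$, not carried by an equilibrium, whose entropy is the sum of its positive Lyapunov exponents. Then $\mu$-almost every point is the center of a disc in $\Lambda$ tangent to $E^{cu}$, Lebesgue almost all of which lies in $\mathcal B(\mu)$ \cite{LY85,Bro22}. Holonomy between transversals along the discs $W^s_x$ is absolutely continuous, and consequently $\mu$ is physical \cite{BP07,PS89}.
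\end{itemize}

For the two examples we use a standard criterion; compare \cite{Arb10}.

\begin{lemma}\label{criterion}
Let $\Lambda$ be a compact invariant set whose equilibria are hyperbolic. Let $E^s\neq0$ be a continuous invariant subbundle over $\Lambda$ whose quotient bundle $N$ has dimension at least two. Suppose that, for every ergodic measure on $\Lambda$, the Lyapunov exponents on $E^s$ are negative and smaller than those on $N$, and the two smallest exponents on $N$ have a positive sum. Then $\Lambda$ is sectional-hyperbolic.
\end{lemma}

\begin{proof}
The logarithms of
\[
\|D\phi_t|E^s\|,\qquad \|D\phi_t|E^s\|\,\|(D\phi_t|N)^{-1}\|,\qquad \|(\wedge^2D\phi_t|N)^{-1}\|
\]
are continuous and subadditive, with negative growth rate for every ergodic measure. By the semi-uniform subadditive ergodic theorem \cite{SS00}, the three quantities decay exponentially, uniformly on $\Lambda$. The second bound shows that, for large $t$, $D\phi_t$ acts as a contraction on the affine space of continuous complements of $E^s$. The fixed point is an invariant bundle $E^{cu}$ isomorphic to $N$, and it inherits the bounds.
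\end{proof}

\section{Computability of sectional-hyperbolic attractors}

In this section $X$ is of class $C^1$, but is given only by a $C^0$-name.

\begin{theorem}\label{thm:set}
The operation $(X,U)\to\Lambda$ is computable, where $\Lambda$ is a sectional-hyperbolic attractor of $X$ and $U$ is an enclosure of $\Lambda$.
\end{theorem}

\begin{proof}
We know that $\Lambda$ is co-r.e. By (S-2) it contains a periodic saddle $O$. Proposition \ref{enumerate} below enumerates rational balls that meet $\Lambda$, including all those that meet $W^u(O)$. By Proposition \ref{dense}, these are exactly the rational balls that meet $\Lambda$. Hence $\Lambda$ is r.e.
\end{proof}

We first define a finite certificate for the presence of points of $\Lambda$. Write $\xi=(\xi^s,\xi^u)$ for a decomposition of $\R^{d-1}$ into two coordinate factors, and let $B=B^s\times B^u$ be the product of their closed unit balls.

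\begin{definition}
A \emph{window} consists of such a decomposition, a rational affine function $\ell$ on $\R^d$, a rational affine bijection $\pi:\R^{d-1}\to\{\ell=0\}$, rationals $0<t_1<t_2$, and an invertible rational matrix $M$, subject to two conditions.
\begin{itemize}
\item[(W-1)] $\pi(B)\subset\inte U$. For each $\xi\in B$, the function $t\mapsto\ell(\phi_t\pi\xi)$ is negative at $t_1$, positive at $t_2$, and has positive derivative on $[t_1,t_2]$.
\item[(W-2)] Let $\tau(\xi)\in(t_1,t_2)$ be its zero, and put $g(\xi)=\pi^{-1}\phi_{\tau(\xi)}\pi\xi$. Then, for all $\xi\in B$ and $\eta\in B^u$,
\[
|g^s(\xi)|<1,\qquad |\xi^u+M(\eta-g^u(\xi))|<1.
\]
\end{itemize}
\end{definition}

The derivative in (W-1) is $D\ell\cdot X$, so (W-1) is semi-decidable. Once it holds, $\tau$ and $g$ are computable, and (W-2) is semi-decidable too. Therefore all windows can be enumerated from $(X,U)$.

For $\eta\in B^u$, let $\Gamma(\eta)$ be the set of last terms $\xi_0$ of sequences $(\xi_n)_{n\le0}$ in $B$ such that $g(\xi_{n-1})=\xi_n$ for all $n\le0$ and $\xi_0^u=\eta$.

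\begin{lemma}\label{window}
For every window and every rational $\eta\in B^u$, the set $\pi\Gamma(\eta)$ is a nonempty compact subset of $\Lambda$. It is co-r.e., uniformly in the data.
\end{lemma}

\begin{proof}
Map a sequence $(\xi_n)_{n\le0}$ in $B$ to the sequence
\[
\tilde\xi_0=(g^s(\xi_{-1}),\eta),\qquad
\tilde\xi_n=\big(g^s(\xi_{n-1}),\ \xi^u_n+M(\xi^u_{n+1}-g^u(\xi_n))\big)\quad(n<0).
\]
By (W-2), this is a continuous self-map of a compact convex set in the product topology. The Schauder--Tychonoff theorem gives a fixed point. As $M$ is invertible, the fixed point is an orbit of $g$, so $\Gamma(\eta)\ne\emptyset$.

Each step of $g$ takes time at least $t_1$ and starts in $U$. Hence $\pi\Gamma(\eta)\subset\Lambda$. The last assertion follows from (C-1).
\end{proof}

\begin{proposition}\label{enumerate}
Let $\Lambda$ be any attracting set, with enclosure $U$. From $(X,U)$ one can enumerate a family of rational open balls, all meeting $\Lambda$, that includes every rational open ball meeting the unstable manifold of a hyperbolic periodic saddle in $\Lambda$.
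\end{proposition}

\begin{proof}
Enumerate the balls that contain $\phi_t\pi\Gamma(\eta)$ for some window, some rational $\eta\in B^u$ and some rational $t\ge0$. By Lemma \ref{window}, this is possible and each such ball meets $\Lambda$.

Let $O\subset\Lambda$ be a hyperbolic periodic saddle. Take a rational hyperplane that crosses $O$ transversally at a point $p$, and take $t_1,t_2$ close to the period, one on each side. In suitable affine coordinates centered at $p$, the return map has derivative $A_s\oplus A_u$ with $\|A_s\|<1$ and $\|A_u^{-1}\|<1$. After rescaling the coordinates, the return map is as $C^1$-close to $A_s\oplus A_u$ on $B$ as we wish. Then (W-1) and (W-2) hold with $M=A_u^{-1}$ and the appropriate sign of $\ell$. All of this persists when $\pi$ and $M$ are replaced by close rational approximations.

For the resulting window, the Hadamard--Perron theorem says that the points having a backward $g$-orbit in $B$ form a Lipschitz graph over $B^u$, the local unstable manifold of $\pi^{-1}p$. So each $\Gamma(\eta)$ is a single point, and the points $\phi_t\pi\Gamma(\eta)$ with rational $t$ and $\eta$ are dense in $W^u(O)$. Every rational open ball meeting $W^u(O)$ is therefore enumerated.
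\end{proof}

\begin{proposition}\label{dense}
If $\Lambda$ is a sectional-hyperbolic attractor and $O\subset\Lambda$ is a periodic orbit, then $W^u(O)$ is dense in $\Lambda$.
\end{proposition}

\begin{proof}
We recall the standard argument. For $p\in O$, the disc $W^s_p$ crosses $W^u(O)$ transversally. By (S-1), $W^s_x$ meets $W^u(O)$ for all $x\in\Lambda$ near $p$. Choose such an $x$ with $\omega(x)=\Lambda$, and let $y\in W^s_x\cap W^u(O)$. Then $\Lambda=\omega(y)\subset\overline{W^u(O)}$.
\end{proof}

\section{A computable sectional-hyperbolic flow has computable physical measures}

Let $\Lambda$ be a sectional-hyperbolic attracting set with enclosure $U$. For an invariant probability $\mu$ on $\Lambda$, put
\[
\lambda^{cu}(\mu)=\int\log|\det(D\phi_1|E^{cu})|\,d\mu .
\]

\begin{theorem}\label{thm:measure}
Suppose that $DX$ is H\"older continuous. If $\Lambda$ supports only one physical measure, in particular if $\Lambda$ is transitive, that measure is uniformly computable from $U$ and a $C^1$-name of $X$. In general, each physical measure on $\Lambda$ is computable from these data and a suitable finite list of rational balls.
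\end{theorem}

This gives part (b) of the Main Theorem. Indeed, we may cut off $X$ outside a large ball. If $X$ is computable and $DX$ is H\"older, the difference quotients of $X$ then converge at a computable rate, so $X$ is $C^1$-computable.

\medskip
\begin{proof}
Let $\mu_1,\dots,\mu_n$ be the physical measures given by (S-3). Proposition \ref{effective} below provides a co-r.e.\ compact set $\mathcal T$ of invariant probabilities on $\Lambda$ such that
\begin{equation}\label{sandwich}
\{\mu_1,\dots,\mu_n\}\subset\mathcal T\subset\{\mu:h(\mu)\ge\lambda^{cu}(\mu)\}.
\end{equation}

Let $\nu$ be ergodic on $\Lambda$. If it is carried by an equilibrium, then $h(\nu)=0<\lambda^{cu}(\nu)$. Otherwise its exponents on $E^{cu}$ are a zero, in the flow direction, and positive numbers. Ruelle's inequality then gives $h(\nu)\le\lambda^{cu}(\nu)$, and by (S-4) equality implies that $\nu$ is physical. Both $h$ and $\lambda^{cu}$ respect the ergodic decomposition. Hence $\mathcal T$ lies in the convex hull of the $\mu_i$, and (S-4) applies to each $\mu_i$. If $n=1$, then $\mathcal T=\{\mu_1\}$ and (C-1) finishes the proof.

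For general $n$, we show that $\supp\mu_j\subset\supp\mu_i$ forces $i=j$. Take a disc $D$ for $\mu_j$ as in (S-4), centered at a point of $\supp\mu_j$. Arbitrarily near this point there is a small disc $D'$ of the same kind for $\mu_i$. Stable holonomy takes $D'\cap\mathcal B(\mu_i)$ to a subset of $D\cap\mathcal B(\mu_i)$ of positive measure in $D$. So $\mathcal B(\mu_i)$ meets $\mathcal B(\mu_j)$, and $i=j$.

Now fix $i$. For each $j\ne i$, choose a rational open ball $B_j$ that meets $\supp\mu_j$ and misses $\supp\mu_i$. Then
\[
\{\mu\in\mathcal T:\mu(B_j)=0\text{ for all }j\neq i\}=\{\mu_i\}.
\]
This set is co-r.e.\ by (C-2), so $\mu_i$ is computable from the data.
\end{proof}

It remains to construct $\mathcal T$. We replace the entropy inequality by a list of linear inequalities that an algorithm can find.

\begin{definition}
A \emph{cone datum} consists of integers $k,\tau\ge1$, rationals $\delta,\varepsilon>0$, a rational polynomial $J$ on $\R^d$, and a field of quadratic forms $q_x$ with rational polynomial coefficients. With $f=\phi_\tau$ and $C_x=\{v:q_x(v)\ge0\}$, we require the following for every $x\in\Lambda$.
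\begin{itemize}
\item[(D-1)] $q_x$ has $k$ positive and $d-k$ negative eigenvalues.
\item[(D-2)] $\|Df(y)-Df(x)\|<\delta$ whenever $|y-x|\le\varepsilon$.
\item[(D-3)] If $\|A-Df(x)\|\le\delta$, then $q_{f(x)}(Av)>0$ for all unit $v\in C_x$, and $|\det(A|P)|>e^{J(x)}$ for all $k$-planes $P\subset C_x$.
\end{itemize}
A \emph{test} consists of a cone datum, an integer $m\ge1$, a rational polynomial $g$, and finitely many sets $Q_i$, each a finite union of closed rational cubes, such that:
\begin{itemize}
\item[(T-1)] the interiors of the $Q_i$ cover $\Lambda$;
\item[(T-2)] $|f^jx-f^jy|<\varepsilon$ for all $x,y\in Q_i$ and $0\le j<m$;
\item[(T-3)] $\sum_i\max_{Q_i}e^{-g}<1$.
\end{itemize}
A measure $\mu$ \emph{passes} the test if $\int g\,d\mu\ge m\int J\,d\mu$.
\end{definition}

Since $\Lambda$ is co-r.e., all six requirements are r.e.\ open conditions quantified over co-r.e.\ compact sets. Thus all tests can be enumerated from $U$ and a $C^1$-name of $X$. By compactness, (D-1)--(D-3) continue to hold on a forward invariant compact neighborhood $V$ of $\Lambda$, which we may take inside $\bigcup Q_i$. Write $S_nJ=\sum_{j<n}J\circ f^j$ and
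\[
B_n(x)=\{y:|f^jy-f^jx|\le\varepsilon\text{ for }0\le j<n\}.
\]

\begin{lemma}\label{volume}
For each cone datum there is $C$ such that $\Leb B_n(x)\le Ce^{-S_nJ(x)}$ for all $x\in V$ and $n\ge1$.
\end{lemma}

\begin{proof}
Fix a $k$-plane $P\subset C_x$, and let $Y$ be the intersection of $B_n(x)$ with a translate of $P$. For $y,y'\in Y$ and $j<n$ we have
\[
f^{j+1}y-f^{j+1}y'=A(f^jy-f^jy'),
\]
where $A$ is the mean of $Df$ over the segment from $f^jy'$ to $f^jy$. By (D-2), $A$ is within $\delta$ of $Df(f^jx)$. Induction using (D-3) shows that all differences of points of $f^nY$ lie in $C_{f^nx}$.

By (D-1), $f^nY$ is therefore a Lipschitz graph over a subset of the positive eigenspace of $q_{f^nx}$. Its Lipschitz constant and its diameter are uniformly bounded, hence so is its $k$-dimensional measure.

Similarly, $Df^j(y)P\subset C_{f^jx}$ for $y\in Y$. So the Jacobian of $f^n$ along $P$ is at least $e^{S_nJ(x)}$ on $Y$. The area formula bounds the $k$-dimensional measure of $Y$ by a constant times $e^{-S_nJ(x)}$. Now integrate over the translates of $P$.
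\end{proof}

\begin{lemma}\label{sound}
Every physical measure $\mu$ supported in $\Lambda$ passes every test.
\end{lemma}

\begin{proof}
Put $G=S_mJ-g$. For a word $w=(i_0,\dots,i_{N-1})$, let $V_w$ be the set of $x\in V$ such that $f^{ml}x\in Q_{i_l}$ for all $l<N$. These sets cover $V$. By (T-2), $V_w\subset B_{mN}(x)$ for every $x\in V_w$. Lemma \ref{volume} thus gives $\Leb(V_w)\sup_{V_w}e^{S_{mN}J}\le C$. Using (T-3), we get
\[
\int_V\exp\Big(\sum_{l<N}G(f^{ml}x)\Big)dx\le C\sum_w\prod_{l<N}\max_{Q_{i_l}}e^{-g}\le C.
\]

The set $\mathcal B(\mu)$ is invariant, and each of its orbits enters $V$. Hence $E=\mathcal B(\mu)\cap V$ has positive volume. For $0\le t\le m\tau$, the map $\phi_t$ sends $E$ into $V$ with Jacobian bounded below. So the integral of $\exp\sum_{l<N}G(\phi_{t+lm\tau}x)$ over $(x,t)\in E\times[0,m\tau]$ is bounded independently of $N$. Jensen's inequality yields
\[
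\int_E\int_0^{Nm\tau}G(\phi_tx)\,dt\,dx\le C',
\]
with $C'$ independent of $N$. Divide by $N$ and let $N\to\infty$. Dominated convergence gives $\int G\,d\mu\le0$, as required.
\end{proof}

\begin{lemma}\label{complete}
An invariant probability $\mu$ on $\Lambda$ with $h(\mu)<\lambda^{cu}(\mu)$ fails some test.
\end{lemma}

\begin{proof}
Let $3\eta=\lambda^{cu}(\mu)-h(\mu)$ and $k=\dim E^{cu}$. Choose $\tau$ so that $f=\phi_\tau$ satisfies $\|Df|E^s\|\,\|(Df|E^{cu})^{-1}\|<1$ on $\Lambda$. Put $\psi=\log|\det(Df|E^{cu})|$, and choose a rational polynomial $J$ with $\psi-2\eta<J<\psi-\eta$ on $\Lambda$.

For $a>0$, the cones of the forms $q_x(v)=a^2|v^{cu}|^2-|v^s|^2$ are strictly invariant under $Df$. For small $a$, the Jacobian of $Df(x)$ on each $k$-plane in $C_x$ exceeds $e^{J(x)}$. By compactness, (D-1) and (D-3) hold for small $\delta$, even after $q$ is replaced by a close rational polynomial approximation. A small $\varepsilon$ gives (D-2). For this cone datum,
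\[
\int J\,d\mu\ge\tau\lambda^{cu}(\mu)-2\eta>\tau h(\mu)=h_\mu(f).
\]

Take a finite partition $\mathcal P$ of $\Lambda$ into sets of diameter less than $\varepsilon$ whose boundaries in $\Lambda$ are $\mu$-null. For large $m$, the entropy $H$ of $\bigvee_{j<m}f^{-j}\mathcal P$ satisfies $H+2<m\int J\,d\mu$. Let $P_1,\dots,P_s$ be the atoms of this refinement, and put $p_i=(\mu(P_i)+1/s)/3$. Then $\sum p_i=2/3$.

The function $u(x)=\max\{-\log p_i:x\in\overline{P_i}\}$ is upper semicontinuous on $\Lambda$. Since the boundaries are null, $\int u\,d\mu\le H+\log3$. Hence there is a rational polynomial $g$ with $g>u$ on $\Lambda$ and $\int g\,d\mu<H+2$. Let $Q_i$ be a neighborhood of $\overline{P_i}$ made of rational cubes, so small that (T-2) holds and $e^{-g}<p_i$ on $Q_i$. These data form a test, and $\mu$ fails it.
\end{proof}

\begin{proposition}\label{effective}
There is a set $\mathcal T$ of invariant probabilities on $\Lambda$ that satisfies \eqref{sandwich} and is co-r.e.\ compact, uniformly in $U$ and a $C^1$-name of $X$.
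\end{proposition}

\begin{proof}
Let $\mathcal T$ consist of the probabilities on $U$ that vanish outside $\Lambda$, are invariant, and pass all tests. Failure of each condition is semi-decidable. For invariance, one compares $\int g\,d\mu$ with $\int g\circ\phi_t\,d\mu$ for rational polynomials $g$ and rational $t$. So $\mathcal T$ is co-r.e.\ compact by (C-1) and (C-2). Lemmas \ref{sound} and \ref{complete} give \eqref{sandwich}.
\end{proof}

\section{A sectional-hyperbolic attracting set need not be computable}

\begin{theorem}\label{thm:noncomputable}
For every integer $r\ge1$ there is a $C^r$-computable vector field on $\R^{17}$ with a sectional-hyperbolic attracting set that is not r.e.
\end{theorem}

The example has a homoclinic loop upstream of a solenoid. Points whose backward orbits accumulate on the loop belong to the attracting set. We assign an open set of such orbits to each Turing machine. If the machine halts, a very small bump diverts these orbits in the remote past, and they disappear from the attracting set.

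\medskip
\begin{proof}
Put $b=2r+4$. Write $p=(u,v)$ for points of $\T=\R^2/\mathbb Z^2$. Let $D_\rho$ be the closed disc of radius $\rho$ about $0$, and let $D=D_{1/10}$. All auxiliary smooth functions below are chosen computable, together with their derivatives.

\smallskip
\emph{Step 1: a plug.} Let $Z$ be a smooth function on $[0,1]$ that equals $\frac13-\theta$ near $\theta=\frac13$, has a simple zero at $\frac23$, and has no other zero. Let $\chi=\chi_1(p)\chi_2(\theta)$ be a product of cutoffs with values in $[0,1]$. We take $\chi_1$ supported in $\inte D$ and equal to $1$ near $0$, and $\chi_2$ supported in $[\frac15,\frac45]$ and equal to $1$ on $[\frac14,\frac34]$. On $\T\times[0,1]$ consider
\begin{equation}\label{plug}
u'=2\chi u,\qquad v'=b\chi v,\qquad\theta'=1-\chi+\chi Z(\theta).
\end{equation}
The equilibria are a saddle $\sigma=(0,\frac13)$, with eigenvalues $2,b,-1$, and a source $o=(0,\frac23)$.

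Since $\theta'=1+O(\chi)$, the integral of $\chi$ diverges along any half-orbit that never leaves the plug. Such a forward orbit lies on the axis $p=0$, and such a backward orbit approaches the axis. Near the axis the equation for $\theta$ is autonomous. In both cases, then, the half-orbit converges to $\sigma$ or $o$.

Fix a small rational $\delta>0$, and consider the points $(\delta,v,\frac13-z)$ with $v,z$ small. Their backward orbits converge to $o$ if $z<0$, and to $\sigma$ if $z=0$. If $z>0$ they reach $\theta=0$, and the integral of $\chi$ along the way is $\log(1/z)$ plus a constant. So they arrive at $(c_1z^2,c_2vz^b)$, with computable constants $c_1,c_2>0$.

Transport the coordinates $(v,z)$ forward to $\theta=1$ and rescale them. We obtain coordinates $(w,\zeta)$, centered at a point of $\inte D$, in which the backward orbit from $\theta=1$
\begin{equation}\label{trichotomy}
\begin{cases}
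\text{converges to }o&\text{if }\zeta<0,\\
\text{converges to }\sigma&\text{if }\zeta=0,\\
\text{reaches }\theta=0\text{ at }(\zeta^2,w\zeta^b)&\text{if }\zeta>0.
\end{cases}
\end{equation}

\smallskip
\emph{Step 2: the flow.} By the usual cutoff construction, extend the germ of the coordinate map $(w,\zeta)$ to a computable smooth diffeomorphism $\Theta$ of $\T$. Let $\psi$ be a $C^{r+1}$-computable function on $\R/\mathbb Z$ with $\psi(0)=0$ and $\|\psi\|_{C^1}\le1/100$. It will be chosen in Step 5. Define
\[
G=\Psi\circ(\kappa\Theta),\qquad\Psi(u,v)=(u,v+\psi(u)).
\]
The integer $\kappa\ge10$ is chosen independently of $\psi$. It is so large that $G$ is expanding, and that $Q=\Theta^{-1}D_{3/(10\kappa)}$ lies in $\inte D$ and in the region where $\Theta=(w,\zeta)$ and \eqref{trichotomy} holds. Let $\alpha:\T\to[0,1]$ be smooth, supported in $Q$, and equal to $1$ on $\Theta^{-1}D_{2/(10\kappa)}$. Then
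\begin{equation}\label{ramp}
0<\alpha(p)<1\quad\Longrightarrow\quad G(p)\notin D_{0.15}.
\end{equation}

Consider the open set
\[
S=\big\{(p,s,\ell)\in\T\times\R^4\times(-\tfrac14,\tfrac54):\ |s|<2,\ \text{and }\ell\notin[\tfrac14,\tfrac34]\text{ if }p\in D\big\},
\]
and its upper part $S^+=S\cap\{p\in D,\ \ell>\frac34\}$. Let $\iota:\T\to\R^4$ be the embedding as a product of unit circles. Put
\[
F(p,s,\ell)=\big(G(p),\ \lambda s+\iota(p),\ \lambda\ell+\alpha(p)\mathbf 1_{S^+}\big).
\]
This is a $C^{r+1}$ local diffeomorphism, because $\supp\alpha\subset\inte D$. For a small rational $\lambda>0$ it is injective: distinct $G$-preimages of a point are uniformly separated, and the last coordinate increases with $\ell$. By \eqref{ramp}, for small $\lambda$ the image $F(S)$ is relatively compact in $S$.

Form an $8$-manifold $M$ from $S\times(0,1]$ by continuing $(y,1)$ as $(F(y),0)$. On $S^+\times(0,1]$ use the vector field given by \eqref{plug} and
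\[
s'=-2\chi s,\qquad\ell'=-2\chi(\ell-1).
\]
Elsewhere use $\partial_\theta$. Call the result $X_M$. We still write $\sigma$ and $o$ for its equilibria, which have $s=0$ and $\ell=1$.

Every forward orbit either passes through $F(S)\times\{0\}$ or converges to an equilibrium. So all forward orbits eventually stay in one compact set, and the union $\Lambda'$ of the relatively compact complete orbits is an attracting set. Since $o$ is a source of \eqref{plug}, a neighborhood of $o$ in $\Lambda'$ lies in $W^u(o)$. Thus $o$ is a repeller in $\Lambda'$. Its dual
\[
\Lambda=\Lambda'\setminus W^u(o)
\]
is attracting in $\Lambda'$, and hence in $M$ \cite{Con78}.

\smallskip
\emph{Step 3: backward orbits.} Suppose that a complete orbit crosses $\theta=0$ in $S^+$, over the point $p=(u,v)\in D$. By the formula for $F$, it came from a point of $S^+$ at $\theta=1$ lying over $Q$, with coordinates
\[
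w=u/\kappa,\qquad\zeta=(v-\psi(u))/\kappa.
\]
If $\zeta<0$, the orbit lies in $W^u(o)$ and so is not in $\Lambda$. If $\zeta=0$, it lies in $W^u(\sigma)$. If $\zeta>0$, its previous crossing of $\theta=0$ is again in $S^+$, over
\[
T(p)=(\zeta^2,w\zeta^b).
\]
Note that $|T(p)|\le|p|/2$.

Conversely, suppose that $T^n(p)$ is defined for all $n$. Flow the point $(T^np,0,1)$ forward through $n$ passages, and take a limit point as $n\to\infty$. We get a point of $\Lambda'$ in $S^+$ over $p$ with infinitely many past crossings. This point belongs to $\Lambda$.

\smallskip
\emph{Step 4: sectional hyperbolicity.} The $(s,\ell)$-directions form an invariant bundle $E^s$. At $\sigma$ the exponents are $-2$ on $E^s$, and $-1,2,b$ on the quotient.

For any other ergodic measure on $\Lambda$, a typical orbit is recurrent in both time directions and crosses $\theta=0$ infinitely often. It never crosses in $S^+$, since $|T(p)|\le|p|/2$ would contradict backward recurrence. It is therefore an orbit of the suspension of $(p,s,\ell)\mapsto(Gp,\lambda s+\iota(p),\lambda\ell)$. Its exponents are $\log\lambda$ on $E^s$, and one zero and two positive numbers on the quotient. Lemma \ref{criterion}, whose proof is the same on a manifold, shows that $\Lambda$ is sectional-hyperbolic.

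A relatively compact neighborhood of $\Lambda$ in $M$ embeds in $\R^{17}$ by Whitney's theorem. Since embeddings form an open set, we can take a $C^{r+1}$-computable one. The nearest-point retraction $\pi$ onto the image is $C^r$-computable near $\Lambda$, by the implicit function theorem. Put
\[
X(y)=X_M(\pi y)-K(y-\pi y)
\]
near $\Lambda$, and cut off further away. Near $\Lambda$, the distance to $M$ decays exactly as $e^{-Kt}$, so $\Lambda$ is attracting for $X$. For a large integer $K$, this normal contraction is stronger than any contraction in $TM$. Then $TM$ has an invariant complement over $\Lambda$, which we add to $E^s$. Thus $\Lambda$ remains sectional-hyperbolic.

\smallskip
\emph{Step 5: the choice of $\psi$.} Let $T_0$ be the map $T$ for $\psi=0$. It preserves $D\cap\{u,v>0\}$. In the coordinates $(x,y)=(-\log u,-\log v)$ it is affine, with linear part
\[
\begin{pmatrix}0&2\\1&b\end{pmatrix}.
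\]
The eigenvalues are $\gamma>b\ge6$ and $-2/\gamma$. Fix a closed rational rectangle $R\subset\inte D\cap\{u,v>0\}$, and let $x_n(p)$ be the $x$-coordinate of $T_0^np$. Then there is an integer $C\ge1$ such that
\begin{equation}\label{growth}
|x_n(p)-\gamma^nL(p)|\le C\qquad(p\in R,\ n\ge0),
\end{equation}
where $L$ is a computable nonconstant affine function of $(x,y)$. We have $L>0$ on $R$, because $x_n\to\infty$. Shrink $R$ so that $L(R)\subset[L_0,2L_0]$ for some rational $L_0>0$.

Choose computable sequences of points $p_e\in\inte R$ and rationals $\delta_e>0$ such that the intervals $L(p_e)+[-3\delta_e,3\delta_e]$ are disjoint and lie in $[L_0,2L_0]$. Put
\[
O_e=\{p\in\inte R:|L(p)-L(p_e)|<\delta_e\}.
\]
Fix a large $n_0$ with $\gamma^{n_0}L_0>2C$.

If the $e$-th Turing machine never halts, put $\psi_e=0$. If it halts after exactly $j$ steps, compute an integer $n=n(e)\ge n_0+e+j$ with $\gamma^n\delta_e>2C$. Take a smooth $\beta_e:\R\to[0,1]$ that equals $1$ on the interval
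\[
|x-\gamma^nL(p_e)|\le\gamma^n\delta_e+C,
\]
vanishes outside the $1$-neighborhood of this interval, and has derivatives bounded independently of $e$. Define $\psi_e(u)=u^{b/2}\beta_e(-\log u)$ for $0<u<1$, and $\psi_e(0)=0$.

Since $b/2=r+2$, all derivatives of $\psi_e$ of order at most $r+1$ are $O(u)$. On the support of $\psi_e$ we have $u\le\exp(-\gamma^{n(e)}L_0)$. As $n(e)\ge n_0+e+j$, the terms with $e+j>N$ have a total $C^{r+1}$ norm that tends to zero at a computable rate. Therefore $\psi=\sum_e\psi_e$ is $C^{r+1}$-computable. It satisfies the requirements of Step 2 if $n_0$ is large.

\smallskip
\emph{Step 6: conclusion.} Let machine $e$ halt, put $n=n(e)$, and let $p\in O_{e'}$. The support of $\beta_e$ lies within $2\gamma^n\delta_e$ of $\gamma^nL(p_e)$, and thus in $\gamma^n[L_0,2L_0]$. For $m\ne n$, the latter interval is at distance at least $\gamma^nL_0/2>C$ from $\gamma^m[L_0,2L_0]$. For $e'\ne e$, \eqref{growth} gives
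\[
|x_n(p)-\gamma^nL(p_e)|\ge3\gamma^n\delta_e-C>2\gamma^n\delta_e.
\]
So $\beta_e(x_m(p))=0$ unless $e'=e$ and $m=n$. In that remaining case, $\beta_e(x_m(p))=1$.

If machine $e$ does not halt, then $T^mp_e=T_0^mp_e$ for all $m$. By Step 3, $\Lambda$ has a point in $S^+$ over $p_e$.

If machine $e$ halts and $p\in O_e$, then $T^mp=T_0^mp$ for $m\le n(e)$. The point $(u,v)=T^{n(e)}p$ has the form $(\zeta^2,w\zeta^b)$ with $0<w<1$. Hence $v<u^{b/2}=\psi(u)$, and the next value of $\zeta$ is negative. By Step 3, no orbit of $\Lambda$ crosses $\theta=0$ in $S^+$ over $p$.

Thus $\Lambda$ meets the r.e.\ open set $\{p\in O_e,\ \ell>\frac34,\ 0<\theta<\frac15\}$ if and only if machine $e$ does not halt. A computable dense sequence in $\Lambda$ would let us enumerate the non-halting machines, which is impossible.
\end{proof}

\section{A sectional-hyperbolic attractor can be NP-hard to draw}

Unless $\mathrm P=\mathrm{NP}$, the next result rules out a polynomial-time version of Theorem \ref{thm:set}, even for one fixed flow.

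\begin{theorem}\label{thm:hard}
There is a compactly supported, polynomial-time, $C^\infty$ function $H:\R^3\to[0,\infty)$ such that the system formed by \eqref{lorenz} and
\begin{equation}\label{filter}
w'=-3w+H(x,y,z)
\end{equation}
has a polynomial-time flow and a sectional-hyperbolic attractor that is NP-hard to draw.
\end{theorem}

\begin{proof}
Let $\phi_t$ be the Lorenz flow and $\mathcal L$ its attractor. From now on $x$ denotes a point of $\R^3$.

\smallskip
\emph{Step 1: the attractor.} For any smooth compactly supported $H$, the graph $\Lambda$ of
\[
W(x)=\int_0^\infty e^{-3t}H(\phi_{-t}x)\,dt,\qquad x\in\mathcal L,
\]
is an attracting set of the coupled system. Its dynamics is conjugate to that of $\mathcal L$, so it is transitive. The bundle $E^s\oplus\R\partial_w$ is invariant, and its exponents are those of $E^s$ together with $-3$. The quotient is isomorphic to the bundle $E^{cu}$ of $\mathcal L$. Its smaller exponent is $-8/3$ at the origin, and $0$ for every other ergodic measure. Since $-3<-8/3$, Lemma \ref{criterion} shows that $\Lambda$ is sectional-hyperbolic.

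\smallskip
\emph{Step 2: a horseshoe.} By (S-2), $\mathcal L$ contains a transverse homoclinic orbit. We use the classical description of the dynamics near such an orbit \cite{Shi67}. It gives a small closed disc $\Sigma$ in a rational plane, transverse to the flow, and a hyperbolic Cantor set $K\subset\mathcal L\cap\inte\Sigma$ whose first return map $G:K\to K$ is conjugate to the full shift on $\{0,1,2\}$. Write $q(\omega)$ for the point with itinerary $\omega$. For some $0<\vartheta<1$, two points whose itineraries agree on $[-n,n]$ are at distance $O(\vartheta^n)$.

Choose a neighborhood $\Sigma_0$ of $K$ in $\Sigma$ that the flow orbits of $K$ meet only in $K$, and on which $G^{\pm1}$ extend as analytic Poincar\'e maps. Taylor series and Newton's method compute the flow, these maps, their derivatives, and flow-box coordinates over $\Sigma$ in polynomial time.

The point $q(\omega)$ can also be found within $2^{-n}$ in time polynomial in $n$. Indeed, a finite table, indexed by blocks of $\omega$ of a fixed length, gives a pseudo-orbit of length $O(n)$. Apply to it $O(n)$ times the contraction from the proof of the shadowing lemma, working with $O(n)$ digits, and take the middle point.

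Let $T_0$ be the period of the fixed point $q(\dots000\dots)$ of $G$, and let $\gamma$ be the modulus of its stable multiplier. The number $\gamma$ is polynomial-time computable. The divergence of \eqref{lorenz} is $-41/3$ and the other multiplier is expanding, so
\begin{equation}\label{gap}
\gamma<e^{-13T_0}.
\end{equation}

\smallskip
\emph{Step 3: the function $H$.} Fix an NP-complete language whose instances $I\in\{0,1\}^m$ have witnesses $Y\in\{0,1\}^m$; satisfiability will do. Let $q(I,Y)$ be the point with itinerary
\[
\omega=\dots000\;Y\;0^{m^2}\;2\;1^m\,0\,I\;000\dots,
\]
where the symbol $2$ is in position $0$.

Take smooth polynomial-time cutoffs $\chi_0,\chi_1,\chi_2:\Sigma\to[0,1]$ with disjoint compact supports in $\Sigma_0$, such that $\chi_i=1$ near $\{q(\omega):\omega_0=i\}$. For the itinerary above, put
\[
A_I(p)=\prod_{j=0}^{2m+1}\chi_{\omega_j}(G^jp),\qquad
B_Y(p)=\prod_{j=1}^{m^2+m}\chi_{\omega_{-j}}(G^{-j}p).
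\]
A product is taken to be zero as soon as one factor vanishes. Define
\[
\beta=\sum_{m\ge1}2^{-m^3}\sum_{|I|=m}A_I\Big(1-\sum_{Y\text{ a witness for }I}B_Y\Big).
\]

The words $1^m0I$ form a prefix-free set, so the $A_I$ have disjoint supports. For each $m$, so do the $B_Y$. Thus $\beta\ge0$. By the chain rule, the $C^j$ norm of the $m$-th term is at most $2^{-m^3}C_j^{m^2}$ for some constant $C_j$. Hence $\beta$ is $C^\infty$.

To evaluate $\beta(p)$ within $2^{-n}$, only the terms with $m\le n+1$ are needed. For each such $m$, following the orbit of $p$ for $O(m^2)$ steps leaves at most one candidate for $I$ and one for $Y$, and the witness can then be checked. So $\beta$ is polynomial-time.

Choose a small rational $s_0>0$ such that the flow box over $\Sigma$ of length $s_0$ is embedded. Let $\rho$ be a smooth nondecreasing function, equal to $0$ for $s\le0$ and to $1$ for $s\ge s_0$, with $\rho$ and $\rho'$ polynomial-time. Set
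\[
H(\phi_sp)=e^{-3s}\rho'(s)\beta(p)\qquad(p\in\Sigma,\ 0\le s\le s_0),
\]
and $H=0$ elsewhere. Equation \eqref{filter} can be integrated explicitly: the quantity $e^{3s}w-\rho(s)\beta(p)$ is constant along orbits in the box, and $w'=-3w$ outside it. So $H$ and the coupled flow are polynomial-time. Moreover,
\begin{equation}\label{sum}
W(x)=\sum_{t>0:\ \phi_{-t}x\in\Sigma}e^{-3t}\rho(t)\,\beta(\phi_{-t}x).
\end{equation}

\smallskip
\emph{Step 4: the reduction.} For an instance $I$ of length $m$, put $N=m^4$ and $x_I=G^Nq(I,0^m)$. We use the two estimates of Claim \ref{estimates} below.

Suppose that $I$ has a witness $Y$. The backward orbit of $G^Nq(I,Y)$ meets $\supp\chi_2$ only at $q(I,Y)$, where $\beta$ vanishes. By \eqref{sum}, $W(G^Nq(I,Y))=0$. So estimate (i) gives
\[
\dist((x_I,0),\Lambda)\le e^{cm}\vartheta^{m^2}\gamma^N.
\]

Suppose that $I$ has no witness. Then $\beta=2^{-m^3}$ wherever $A_I=1$. Let $x\in\mathcal L$ satisfy $|x-x_I|\le e^{-cm}\gamma^N$. All terms of \eqref{sum} are nonnegative, so estimate (ii) and \eqref{gap} give, for large $m$,
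\[
W(x)\ge2^{-m^3}e^{-3NT_0-O(m)}\ge\gamma^N.
\]
Therefore
\[
\dist((x_I,0),\Lambda)\ge e^{-cm}\gamma^N.
\]

In time polynomial in $m$ we can find an integer $n=O(m^4)$ with $4\le2^ne^{-cm}\gamma^N\le16$, and a dyadic point $z$ within $2^{-n-1}$ of $(x_I,0)$. For large $m$, we have $\dist(z,\Lambda)\le2^{-n}$ in the first case and $\dist(z,\Lambda)\ge2^{1-n}$ in the second. The finitely many remaining instances are handled by a table. The theorem thus follows from the next claim.
\end{proof}

\begin{claim}\label{estimates}
There is an integer $c$ such that the following hold for all large $m$ and all $I$ of length $m$.
\begin{itemize}
\item[(i)] $|G^Nq(I,Y)-x_I|\le e^{cm}\vartheta^{m^2}\gamma^N$ for all $Y\in\{0,1\}^m$.
\item[(ii)] If $|x-x_I|\le e^{-cm}\gamma^N$, then the backward orbit of $x$ meets $\Sigma$, after time $NT_0+O(m)$, at a point where $A_I=1$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of the Claim]
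A smooth planar saddle is $C^1$-linearizable \cite{Har60}. Fix a linearizing chart for $G$ at $q(\dots000\dots)$. After $n_1=2m+O(1)$ iterates, all points $q(I,Y)$ lie well inside this chart, on its stable axis.

The itineraries of $q(I,Y)$ and $q(I,0^m)$ agree on $[-m^2,\infty)$, so these points are at distance $O(\vartheta^{m^2})$. The first $n_1$ iterates multiply the distance by at most $e^{O(m)}$. Each later iterate multiplies it, in the chart, by exactly $\gamma$. This proves (i).

For (ii), slide $x$ along the flow to $\Sigma$. This changes its distance to $x_I$ by at most a constant factor. In the chart, $G^{-1}$ has norm $\gamma^{-1}$. So, for $n_1\le j\le N$, the $(N-j)$-th backward iterate of $x$ stays in the chart, within $O(e^{-cm}\gamma^j)$ of $G^jq(I,0^m)$. The last $n_1$ backward iterates multiply this error by at most $e^{c'm}$, where $c'$ does not depend on $c$. For $c>c'$ and large $m$, all factors of $A_I$ therefore equal $1$ at the final point.

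Finally, the return time is Lipschitz, and the distances to the fixed point of the iterates in the chart have a bounded sum. These iterates take total time $(N-n_1)T_0+O(1)$, and the others take time $O(m)$.
\end{proof}

\end{document}
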